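\documentclass[10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lp}{\mathrm L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of the stability of the area law]{A short proof of the stability of the area law for the entanglement entropy of the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-interacting fermions in the plane whose single-particle Hamiltonian is a decaying magnetic and electric perturbation of the Landau Hamiltonian. Pfeiffer proved that such a perturbation changes the $\alpha$-R\'enyi entanglement entropy of a ground state in a dilated Lipschitz region $L\Lambda$ only by $o(L)$. We give a short proof of this theorem. It rests on two facts: the perturbed and unperturbed Fermi projections differ by a compact operator, and a projection with an exponentially decaying kernel obeys an area bound in every Schatten quasi-norm. The second fact follows from $P=P^k$ and H\"older's inequality. The proof covers all $\alpha>0$ at once and removes the differentiability assumptions previously needed for $\alpha\le1/3$. The perturbing electric potential and vector potential may tend to zero arbitrarily slowly.
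\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ground state of non-interacting fermions with single-particle Hamiltonian $H$ is described by a Fermi projection $P=1_{\le\mu}(H)$. The entanglement between a bounded region $\Omega$ and its complement is measured by
\begin{equation}\label{entropy}
S_\alpha(P,\Omega)\coloneqq\tr h_\alpha(1_\Omega P1_\Omega),
\end{equation}
where $h_\alpha$ is the R\'enyi entropy function \eqref{h alpha}. One asks how this quantity grows for $\Omega=L\Lambda$ as $L\to\infty$.

For the Laplacian on $\R^d$ the growth is of order $L^{d-1}\ln L$. This was predicted by Gioev and Klich \cite{GK} and proved by Leschke, Sobolev and Spitzer \cite{LSS14}. M\"uller and Schulte \cite{MS20,MS21} studied its stability under compactly supported potentials. When the kernel of $P$ decays exponentially, one expects an area law without the logarithm; see \cite{PaSl,EPS} for lattice models. For the Landau Hamiltonian $H_0$ in the plane, the leading term of order $L$ was determined by Charles and Estienne \cite{CE} for the lowest Landau level, and by Leschke, Sobolev and Spitzer \cite{LSS21} for every Fermi energy. Pfeiffer and Spitzer \cite{PS26} recently treated the half-plane.

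Pfeiffer \cite[Theorem 3.5 and Corollary 3.6]{Pf} proved that the leading term in the plane is unchanged by a magnetic field of order $|x|^{-1-\varepsilon}$ and an electric potential of order $|x|^{-\varepsilon}$. For $\alpha\le1/3$ he assumes the same decay for a number of derivatives which grows like $1/\alpha$. His proof expands the resolvent to high order and differentiates the kernels of the resulting terms. It then obtains Schatten quasi-norm bounds from Sobolev embeddings, and concludes with an inequality of Aleksandrov and Peller \cite{AP}.

We prove the same theorem without these tools; see Theorem~\ref{main} and Corollary~\ref{maincor}. Let $P$ and $P_0$ be the perturbed and the unperturbed projection. The entropy is a sum over the singular values of $1_\Omega P1_{\Omega^\complement}$, and the argument has three steps.
\begin{enumerate}
\item The difference $P-P_0$ is compact, and both kernels decay exponentially away from the diagonal.
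\item Inserting weights between the factors of $P=P^k$ writes $1_\Omega P1_{\Omega^\complement}$ as a product of $k$ Hilbert--Schmidt operators, each concentrated near $\partial\Omega$. Hence all but $O(L)$ singular values contribute little to the entropy.
\item A compact operator is the sum of one of finite rank and one of small norm. The first shifts the index of the singular values by a bounded amount, and the second moves each of them only slightly.
\end{enumerate}
In step (2), idempotence does the work that smoothness of the kernel does in \cite{Pf}. This is why no derivatives of the perturbation are needed.

Several ingredients are borrowed. The contour integral and the passage to the off-diagonal block $1_\Omega P1_{\Omega^\complement}$ are used as in \cite{MS20,Pf}, and small singular values are controlled by Schatten quasi-norms as in \cite{LSS14,LSS21,Pf}. The kernel decay comes from the method of Combes and Thomas \cite{CT}. Inserting a weight to split an operator into two Hilbert--Schmidt factors is a classical way to prove trace class bounds, see \cite{Si82}; step (2) iterates this device with weights adapted to $\partial\Omega$. Local Schatten bounds of all orders for spectral projections of non-magnetic Schr\"odinger operators appear in \cite[Lemma B.1]{DGM}. Quasi-norm bounds for the closely related operators $(1-P)1_\Omega P$ on reproducing kernel Hilbert spaces are given in \cite[Proposition 6.1]{MRSV}. The splitting in step (3) is familiar from the spectral theory of Toeplitz matrices \cite{Ty}.

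The proof of Theorem~\ref{main} uses only the textbook facts listed in Section~\ref{prelim} and the spectral decomposition of $H_0$. As in \cite{Pf}, the value of the leading coefficient in Corollary~\ref{maincor} is taken from the unperturbed result \cite{LSS21}.

\section{Notations and preliminaries}\label{prelim}

We write $\N=\{0,1,2,\dots\}$ and $\Omega^\complement=\R^2\setminus\Omega$. The Euclidean norm is $|\cdot|$, and $\xi\cdot\xi'=\xi_1\xi_1'+\xi_2\xi_2'$ is bilinear, also on $\C^2$. We put $J(x_1,x_2)\coloneqq(x_2,-x_1)$. The norm of $\Lp^2=\Lp^2(\R^2)$ and the operator norm are both denoted by $\|\cdot\|$. Functions are identified with the corresponding multiplication operators. Constants $C$ may change from line to line and never depend on $L$.

For a compact operator $T$ and $j\ge1$, the $j$th singular value is
\[
s_j(T)=\inf\{\|T-F\|:\rank F<j\}.
\]
It follows at once that, for compact $T$ and $T'$,
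\begin{equation}\label{shift}
s_{j+m}(T)\le s_j(T')+\|T-T'-F\|\qquad\text{whenever }\rank F\le m.
\end{equation}
For $p>0$ we set $\|T\|_p^p\coloneqq\sum_js_j(T)^p$. The Hilbert--Schmidt norm $\|T\|_2$ is the $\Lp^2$-norm of the kernel of $T$. H\"older's inequality for these quasi-norms \cite{McC} gives
\begin{equation}\label{holder}
\|K_1\cdots K_k\|_{2/k}\le\|K_1\|_2\cdots\|K_k\|_2 .
\end{equation}

Let $C_b$ be the space of bounded continuous functions on $\R^2$ with the supremum norm. By the Riesz representation theorem, a bounded operator $S\colon\Lp^2\to C_b$ has a kernel $S(x,y)$, which can be chosen jointly measurable, with
\begin{equation}\label{carleman}
\sup_x\int_{\R^2}|S(x,y)|^2\,dy=\|S\|_{\Lp^2\to C_b}^2 .
\end{equation}
In particular, $uS$ is Hilbert--Schmidt for every $u\in\Lp^2$.

We use two standard perturbation theorems. By the Kato--Rellich theorem \cite[Theorem X.12]{RS}, adding a symmetric operator of relative bound zero to a self-adjoint operator preserves self-adjointness, the domain, cores and boundedness from below. By Weyl's theorem \cite[Theorem XIII.14]{RS}, two self-adjoint operators whose resolvents differ by a compact operator have the same essential spectrum.

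\section{Setting and main result}\label{setting}

Fix $B_0>0$ and let
\[
A_0(x)\coloneqq\frac{B_0}2Jx,\qquad \Pi_0\coloneqq-i\nabla-A_0,\qquad H_0\coloneqq\Pi_0^2 .
\]
The Landau Hamiltonian $H_0$ is self-adjoint with core $C_c^\infty(\R^2)$, and $H_0=\sum_{l\in\N}B_0(2l+1)E_l$. The eigenprojections $E_l$ have infinite rank. Their kernels are continuous, have Gaussian decay in $x-y$, and satisfy
\begin{equation}\label{density}
\int_{\R^2}|E_l(x,y)|^2\,dy=E_l(x,x)=\frac{B_0}{2\pi};
\end{equation}
see for instance \cite[Section 2]{LSS21}. For $\alpha>0$ and $0<t<1$, let
\begin{equation}\label{h alpha}
h_\alpha(t)\coloneqq\begin{cases}\frac1{1-\alpha}\ln\big(t^\alpha+(1-t)^\alpha\big)&\text{if }\alpha\ne1,\\ -t\ln t-(1-t)\ln(1-t)&\text{if }\alpha=1,\end{cases}
\end{equation}
and let $h_\alpha(0)=h_\alpha(1)=0$. The set $\Lambda\subset\R^2$ is always non-empty, bounded and open, with Lipschitz boundary.

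\begin{definition}
A pair of bounded measurable functions $A_1\colon\R^2\to\R^2$ and $V\colon\R^2\to\R$ is \emph{admissible} if both tend to zero at infinity and $\nabla\cdot A_1=0$ in the sense of distributions.
\end{definition}

For an admissible pair we put $\Pi\coloneqq\Pi_0+A_1$ and
\begin{equation}\label{def H}
H\coloneqq\Pi^2+V=H_0+W,\qquad W\coloneqq2A_1\cdot\Pi_0+|A_1|^2+V .
\end{equation}
The operator $W$ is symmetric because $\nabla\cdot A_1=0$. It has $H_0$-bound zero because
\begin{equation}\label{relative}
\|\Pi_0f\|^2=\langle f,H_0f\rangle\le\|f\|\,\|H_0f\|\qquad\text{for }f\in\mathcal D(H_0).
\end{equation}
Thus $H$ is self-adjoint on $\mathcal D(H_0)$ and bounded below, with core $C_c^\infty(\R^2)$.

The perturbations considered in \cite{Pf} are called $(\gamma,\varepsilon)$ tame, where $\gamma\in\N$ and $0<\varepsilon<1$. They consist of real functions $B_\varepsilon$ and $V_\varepsilon$ with
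\begin{equation}\label{tame}
|B_\varepsilon(x)|\le C(1+|x|)^{-1-\varepsilon},\qquad|V_\varepsilon(x)|\le C(1+|x|)^{-\varepsilon},
\end{equation}
whose derivatives up to order $\gamma$ obey the same bounds. The Hamiltonian there is \eqref{def H} with $V=V_\varepsilon$ and $A_1=A_\varepsilon$, where
\begin{equation}\label{gauge}
A_\varepsilon\coloneqq B_\varepsilon*G,\qquad G(y)\coloneqq\frac{Jy}{2\pi|y|^2}.
\end{equation}
The next lemma, proved in Appendix~\ref{appendix}, shows that our setting includes this one for every $\gamma$.

\begin{lemma}\label{tame admissible}
If \eqref{tame} holds for some $0<\varepsilon<1$, then $(A_\varepsilon,V_\varepsilon)$ is admissible.
\end{lemma}

All that we need to know about the spectral projections is contained in the following theorem. Its proof occupies Sections~\ref{ansatz}--\ref{schatten section}.

\begin{theorem}\label{projections}
Let $(A_1,V)$ be admissible and let $a<b$ lie in $\R\setminus B_0(2\N+1)$. Put $P\coloneqq1_{[a,b]}(H)$ and $P_0\coloneqq1_{[a,b]}(H_0)$.
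\begin{enumerate}
\item[(i)] The operator $P-P_0$ is compact.
\item[(ii)] For every integer $k\ge1$ there is a constant $C$ such that, for all $L\ge1$,
\[
\big\|1_{L\Lambda}P1_{L\Lambda^\complement}\big\|_{2/k}^{2/k}\le CL .
\]
\end{enumerate}
\end{theorem}

Since the pair $(0,0)$ is admissible, part (ii) also holds for $P_0$. We can now state the stability theorem.

\begin{theorem}\label{main}
Let $\alpha>0$, let $(A_1,V)$ be admissible, and let $I=[a,b]$ with $a<b$ in $\R\setminus B_0(2\N+1)$. Then both operators under the following trace are trace class, and
\[
\tr\Big(h_\alpha\big(1_{L\Lambda}1_I(H)1_{L\Lambda}\big)-h_\alpha\big(1_{L\Lambda}1_I(H_0)1_{L\Lambda}\big)\Big)=o(L)\qquad\text{as }L\to\infty .
\]
\end{theorem}

\begin{remark}
By Lemma~\ref{tame admissible}, this contains \cite[Theorem 3.5]{Pf}, with $\gamma=0$ for every $\alpha>0$. Our argument gives no rate in $o(L)$. In particular, it does not recover the intermediate bound of order $L^{1-p\varepsilon}$ in \cite[Theorem 3.3]{Pf}, which it does not need.
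\end{remark}

For $\nu\in\N$, let $Q_\nu$ be the orthogonal projection in $\Lp^2(\R)$ onto the span of the first $\nu+1$ Hermite functions, and put
\[
M_{\le\nu}(h_\alpha)\coloneqq\frac1{2\pi}\int_\R\tr h_\alpha\big(1_{[t,\infty)}Q_\nu1_{[t,\infty)}\big)\,dt .
\]
For $\nu<0$ we set $M_{\le\nu}(h_\alpha)\coloneqq0$.

\begin{corollary}\label{maincor}
Let $\alpha>0$, let $(A_1,V)$ be admissible, and assume that $\partial\Lambda$ is $C^3$-smooth, with length $|\partial\Lambda|$. Let $\mu\in\R\setminus\sigma(H_0)$, and let $\nu$ be the largest integer with $B_0(2\nu+1)<\mu$. Then, as $L\to\infty$,
\begin{equation}\label{area law}
S_\alpha\big(1_{\le\mu}(H),L\Lambda\big)=L\sqrt{B_0}\,|\partial\Lambda|\,M_{\le\nu}(h_\alpha)+o(L).
\end{equation}
\end{corollary}

\begin{proof}
For $H=H_0$ and $\mu>B_0$, formula \eqref{area law} is \cite[Theorem 8]{LSS21}, and the coefficient is finite and positive. For $H=H_0$ and $\mu<B_0$ it is trivial, as the projection vanishes. Now apply Theorem~\ref{main} with $b=\mu$ and with $a<\mu$ below the spectra of $H$ and $H_0$.
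\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $h_\alpha$ is continuous and symmetric about $1/2$, and it increases from $0$ to $\ln2$ on $[0,1/2]$. Hence
\[
h_\alpha(t)=g\big(\sqrt{t(1-t)}\big)
\]
for a continuous increasing function $g\colon[0,1/2]\to[0,\ln2]$, which we extend by $g(s)=\ln2$ for $s>1/2$. The modulus of continuity $\omega$ of $g$ satisfies $\omega(\eta)\to0$ as $\eta\to0$. Fix an integer $k\ge4/\min(\alpha,1)$. Since $h_\alpha(t)=O(t^{\min(\alpha,1)/2})$ as $t\to0$, we have $g(s)\le Cs^{4/k}$ for all $s\ge0$.

Let $L\ge1$, let $P$ and $P_0$ be as in Theorem~\ref{projections}, and put
\[
T\coloneqq1_{L\Lambda}P1_{L\Lambda^\complement},\qquad T_0\coloneqq1_{L\Lambda}P_01_{L\Lambda^\complement}.
\]
The operator $X=1_{L\Lambda}P1_{L\Lambda}$ satisfies $X(1-X)=TT^*$. Therefore $h_\alpha(X)=g(\sqrt{TT^*})\ge0$ and
\[
S_\alpha(P,L\Lambda)=\sum_{j\ge1}g\big(s_j(T)\big).
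\]
Theorem~\ref{projections}(ii) gives $j\,s_j(T)^{2/k}\le CL$, and so $g(s_j(T))\le CL^2/j^2$. In particular, $h_\alpha(X)$ is trace class, and
\begin{equation}\label{tail}
\sum_{j>n}g\big(s_j(T)\big)\le\frac{CL^2}n\qquad\text{for all }n\ge1 .
\end{equation}
The same statements hold for $P_0$ and $T_0$.

Let $\eta>0$. By Theorem~\ref{projections}(i), there is an operator $F$ of finite rank $m$ with $\|P-P_0-F\|\le\eta$. Neither $F$ nor $m$ depends on $L$. Applying \eqref{shift} with $1_{L\Lambda}F1_{L\Lambda^\complement}$, we get $s_{j+m}(T)\le s_j(T_0)+\eta$, and hence
\[
g\big(s_{j+m}(T)\big)\le g\big(s_j(T_0)\big)+\omega(\eta).
\]
We split the series for $S_\alpha(P,L\Lambda)$ into its first $m$ terms, the next $n$ terms and the rest. With \eqref{tail}, this gives
\[
S_\alpha(P,L\Lambda)\le m\ln2+\Big(S_\alpha(P_0,L\Lambda)+n\,\omega(\eta)\Big)+\frac{CL^2}n .
\]
The same inequality holds with $P$ and $P_0$ exchanged. Choosing $n=\lceil NL\rceil$ for a fixed $N\ge1$, we obtain
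\[
\limsup_{L\to\infty}\frac{|S_\alpha(P,L\Lambda)-S_\alpha(P_0,L\Lambda)|}L\le N\omega(\eta)+\frac CN ,
\]
where $C$ is independent of $\eta$ and $N$. Let first $\eta\to0$ and then $N\to\infty$.
\end{proof}

\section{The Ansatz for the proof of Theorem~\ref{projections}}\label{ansatz}

In this section we represent $P$ and $P_0$ as contour integrals and prove part (i). We write $R(z)\coloneqq(H-z)^{-1}$ and $R_0(z)\coloneqq(H_0-z)^{-1}$.

\begin{lemma}\label{resolvent}
The operators $R(z)\colon\Lp^2\to C_b$ and $\Pi R(z)\colon\Lp^2\to\Lp^2(\R^2,\C^2)$ are bounded, and they are norm continuous in $z\in\C\setminus\sigma(H)$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal D(H_0)$. Each $E_lf=E_l(E_lf)$ is continuous. Using \eqref{density} and the Cauchy--Schwarz inequality twice, we find
\[
\sum_l\sup_x|E_lf(x)|\le C\sum_l\|E_lf\|\le C\Big(\sum_l(2l+1)^{-2}\Big)^{1/2}\|H_0f\| .
\]
Thus $H_0^{-1}\colon\Lp^2\to C_b$ is bounded. By \eqref{relative}, $\Pi H_0^{-1}$ is bounded as well. Finally, $H_0R(z)$ is bounded by the closed graph theorem, and it is norm continuous in $z$ by the resolvent identity. Now write $R(z)=H_0^{-1}\big(H_0R(z)\big)$.
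\end{proof}

\begin{proof}[Proof of Theorem~\ref{projections}(i)]
Let $z\notin\sigma(H)\cup\sigma(H_0)$, and let $u$ be a bounded real function which tends to zero at infinity. By Lemma~\ref{resolvent} and \eqref{carleman}, $uR(\bar z)$ is the norm limit, as $r\to\infty$, of the Hilbert--Schmidt operators $1_{\{|x|<r\}}uR(\bar z)$. Hence its adjoint $R(z)u$ is compact. As $\Pi_0R_0(z)$ is bounded, it follows that
\begin{equation}\label{difference}
R_0(z)-R(z)=2R(z)A_1\cdot\Pi_0R_0(z)+R(z)\big(|A_1|^2+V\big)R_0(z)
\end{equation}
is compact.

By Weyl's theorem, the essential spectrum of $H$ is $B_0(2\N+1)$. So each of $a$ and $b$ either lies outside $\sigma(H)$ or is an isolated point of it. We can therefore choose $a'<a$ and $b'>b$ such that $[a',a)\cup(b,b']$ meets neither $\sigma(H)$ nor $\sigma(H_0)$. Let $\Gamma$ be the positively oriented circle with diameter $[a',b']$. Then
\begin{equation}\label{riesz}
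P=-\frac1{2\pi i}\int_\Gamma R(z)\,dz,\qquad P_0=-\frac1{2\pi i}\int_\Gamma R_0(z)\,dz .
\end{equation}
Thus $P-P_0$ is a norm convergent integral of compact operators, and hence compact.
\end{proof}

\section{Kernel estimate}\label{kernel section}

By \eqref{riesz} and Lemma~\ref{resolvent}, $P$ is bounded from $\Lp^2$ to $C_b$, so it has a kernel as in \eqref{carleman}. We show by the Combes--Thomas method that this kernel decays exponentially in the mean square sense.

\begin{lemma}\label{decay}
There are constants $\delta>0$ and $D<\infty$ such that
\begin{equation}\label{decay eq}
\sup_x\int_{\R^2}|P(x,y)|^2e^{2\delta|x-y|}\,dy\le D .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\C^2$, let $W_\xi\coloneqq2\xi\cdot\Pi+\xi\cdot\xi$. By Lemma~\ref{resolvent}, there is a $\delta>0$ such that $\|W_\xi R(z)\|\le1/2$ for all $z\in\Gamma$ and $|\xi|<3\delta$. By the same lemma and the Neumann series,
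\[
P(\xi)\coloneqq-\frac1{2\pi i}\int_\Gamma R(z)\big(1+W_\xi R(z)\big)^{-1}dz
\]
is holomorphic on the ball $|\xi|<3\delta$ with values in the bounded operators from $\Lp^2$ to $C_b$. Its norm there is bounded by a constant $M$.

For real $\xi$ we have $e^{-i\xi\cdot x}He^{i\xi\cdot x}=H+W_\xi$, because the two self-adjoint operators agree on their common core $C_c^\infty(\R^2)$. The integrand above is $(H+W_\xi-z)^{-1}$, so \eqref{riesz} gives $P(\xi)=e^{-i\xi\cdot x}Pe^{i\xi\cdot x}$. In other words,
\[
\big(P(\xi)f\big)(x)=\int_{\R^2}P(x,y)e^{i\xi\cdot(y-x)}f(y)\,dy
\]
for all $x\in\R^2$ and $f\in C_c(\R^2)$. Both sides are holomorphic in $\xi$, so this identity extends to the whole complex ball. Take $\xi=-iv$ with $v\in\R^2$ and $|v|=2\delta$. The supremum over $f$ with $\|f\|\le1$ yields
\[
\int_{\R^2}|P(x,y)|^2e^{2v\cdot(y-x)}\,dy\le M^2 .
\]
For any $x$ and $y$, one of the four vectors $v=(\pm2\delta,0),(0,\pm2\delta)$ satisfies $v\cdot(y-x)\ge\delta|x-y|$. Summing over these vectors gives \eqref{decay eq} with $D=4M^2$.
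\end{proof}

\section{Proof of Theorem~\ref{projections}(ii)}\label{schatten section}

The following proposition is the central step. It makes no reference to a Hamiltonian.

\begin{proposition}\label{factorisation}
Let $P$ be an orthogonal projection on $\Lp^2$ whose kernel satisfies \eqref{decay eq}, and let $\Omega\subset\R^2$ be non-empty, bounded and open. Then, for every integer $k\ge1$,
\[
\big\|1_\Omega P1_{\Omega^\complement}\big\|_{2/k}^{2/k}\le D\int_{\R^2}\exp\Big(-\frac{2\delta}k\dist(x,\partial\Omega)\Big)\,dx .
\]
\end{proposition}

\begin{proof}
For $j=0,\dots,k$, define
\[
\psi_j(x)\coloneqq\frac\delta k\Big(j\dist(x,\Omega^\complement)-(k-j)\dist(x,\Omega)\Big).
\]
Each $\psi_j$ is $\delta$-Lipschitz, and it is bounded above because $\Omega$ is bounded. Moreover,
\[
\psi_0=0\text{ on }\Omega,\qquad\psi_k=0\text{ on }\Omega^\complement,\qquad\psi_j-\psi_{j-1}=\frac\delta k\dist(\cdot,\partial\Omega).
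\]
For $j=1,\dots,k$, let $K_j$ be the operator with kernel $e^{\psi_{j-1}(x)}P(x,y)e^{-\psi_j(y)}$. Since
\[
\psi_{j-1}(x)-\psi_j(y)\le-\frac\delta k\dist(x,\partial\Omega)+\delta|x-y|,
\]
the bound \eqref{decay eq} shows that $K_j$ is Hilbert--Schmidt, with
\begin{equation}\label{HS}
\|K_j\|_2^2\le D\int_{\R^2}\exp\Big(-\frac{2\delta}k\dist(x,\partial\Omega)\Big)\,dx .
\end{equation}
Comparing kernels, we see that $K_je^{\psi_j}=e^{\psi_{j-1}}P$, and all operators in this identity are bounded. Applying it $k$ times gives
\[
K_1\cdots K_k\,e^{\psi_k}=e^{\psi_0}P^k=e^{\psi_0}P .
\]
We multiply by $1_\Omega$ on the left and by $1_{\Omega^\complement}$ on the right. The weights disappear, and we are left with
\[
1_\Omega P1_{\Omega^\complement}=1_\Omega K_1\cdots K_k1_{\Omega^\complement}.
\]
The claim follows from \eqref{holder} and \eqref{HS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{projections}(ii)]
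The boundary $\partial\Lambda$ is a finite union of Lipschitz arcs. So, for $L\ge1$, the set $\partial(L\Lambda)$ is covered by at most $CL$ unit discs, with centres $x_i$, say. Then $\dist(x,\partial(L\Lambda))\ge\min_i|x-x_i|-1$. For $c=2\delta/k$, this gives
\[
\int_{\R^2}e^{-c\dist(x,\partial(L\Lambda))}\,dx\le e^c\sum_i\int_{\R^2}e^{-c|x-x_i|}\,dx\le CL .
\]
Lemma~\ref{decay} and Proposition~\ref{factorisation} with $\Omega=L\Lambda$ complete the proof.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{tame admissible}}\label{appendix}

The claim about $V_\varepsilon$ is clear. Choose $r$ with $2/(1+\varepsilon)<r<2$, and let $r'>2$ be its conjugate exponent. By \eqref{tame}, $B_\varepsilon\in\Lp^r\cap\Lp^{r'}$. Since $|G(y)|=1/(2\pi|y|)$, we have
\[
G1_{\{|y|<1\}}\in\Lp^r,\qquad G1_{\{|y|\ge1\}}\in\Lp^{r'}.
\]
The convolution of a function in $\Lp^r$ with one in $\Lp^{r'}$ is bounded, continuous and tends to zero at infinity, by H\"older's inequality and the density of $C_c(\R^2)$ in both spaces. Hence $A_\varepsilon=B_\varepsilon*G$ has these three properties, and so does $|B_\varepsilon|*|G|$.

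As a distribution, $G=(2\pi)^{-1}J\nabla\ln|\cdot|$ is divergence free. For $\varphi\in C_c^\infty(\R^2)$, Fubini's theorem therefore gives
\[
\int_{\R^2}A_\varepsilon(x)\cdot\nabla\varphi(x)\,dx=\int_{\R^2}B_\varepsilon(y)\int_{\R^2}G(x-y)\cdot\nabla\varphi(x)\,dx\,dy=0 .
\]
Thus $\nabla\cdot A_\varepsilon=0$. \qed

\end{document}
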